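\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Thresholds of shortest path discovery in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter we determine how much of a random network of $N$ nodes is
revealed by the shortest paths between $n_S$ sources and $n_T$ targets, where
$1\ll n_S,n_T\ll N$. If the degrees have a finite moment of order above two, the
number of discovered edges grows as $n_Sn_T\ln(N/n_Sn_T)$, with an explicit
constant, as long as $n_Sn_T\ll N$. At $n_Sn_T\sim N$ we obtain the exact limits
of the edge discovery probability and of the sampled degree distribution. This
resolves the jump at zero density in the formula of Fekete and Vattay, and shows
that the formula holds precisely when $n_Sn_T\gg N$. Finally, we prove that in
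scale-free networks with exponent $2<\gamma<3$ and minimal degree at least
three, peer-to-peer discovery takes $N\exp[-\Theta(\sqrt{\ln N})]$ measurement
nodes instead of $\sqrt N$.
\end{abstract}

\maketitle

Maps of the Internet are assembled from the routes that \emph{traceroute} probes
take between a set of sources and a set of targets. In the usual idealization
every probe follows a shortest path, and an edge counts as \emph{discovered}
once a probe has crossed it. Such samples are biased \cite{Lakhina,Clauset}. The
bias is understood rigorously for one source that probes every node
\cite{ACKM,BGHK}. For many sources and targets, with densities $\rho_S$ and
$\rho_T$, the mean-field theory of Dall'Asta \emph{et al.} \cite{DallAsta}
treats the probes as independent. An edge of betweenness $b_e$ is then found
with probability $1-\exp(-\rho_S\rho_Tb_e)$. Fekete and Vattay \cite{FV} took
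the overlap of the paths into account, on trees and on the configuration model
at fixed densities, where loops can be ignored. Dense networks were considered
later \cite{Posfai}. For the configuration model with a density $\rho$ of peers,
Ref.~\cite{FV} gives the edge discovery probability
\begin{equation}
 \pi_d=\left(1-H_1(1-\rho)\right)^2 ,\label{eq:FV}
\end{equation}
where $H_1$ generates the sizes of finite branches. It also finds that the
sampled degrees are those of a randomly pruned network. When there is a giant
component, (\ref{eq:FV}) jumps from $0$ to $P_0=(1-H_1(1))^2$ at $\rho=0$. The
discovery of all edges with two infinite branches is hidden in this jump. On a
random regular graph, for example, (\ref{eq:FV}) equals one for every $\rho>0$.

In this Letter we solve the discovery problem inside the jump, where both the
overlap of paths and the long loops matter. We find the exact crossover from $0$
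to $P_0$ and the number of edges discovered before it. That number follows
neither the sum law of trees \cite{FV} nor the mean-field law, which misplaces
the crossover by a factor $\ln N$. In scale-free networks the mean-field
threshold turns out to be wrong by a power of $N$. We also show that the duality
with random pruning holds above the crossover and can fail within it.

We use the two strategies of Ref.~\cite{FV}. In \emph{peer-to-peer sampling
(P2P)} each node independently becomes both a source and a target with
probability $\rho_S=\rho_T$, and each unordered pair of such nodes is probed. In
\emph{disjunct sampling (DI)} each node independently becomes a source with
probability $\rho_S$, a target with probability $\rho_T$, or neither, and each
source--target pair is probed. Sources and targets are called
\emph{terminals}. We put $n_S=\rho_SN$, $n_T=\rho_TN$ and
\[
 \eps=n_Sn_T/N .
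\]
Throughout, $n_S,n_T\to\infty$ and $\rho_S,\rho_T\to0$ as $N\to\infty$, at
arbitrary rates. A \emph{routing rule} selects one shortest path for each
connected probed pair. \emph{Random routing} selects it uniformly and
independently for each pair. We write $n_d$ for the number of discovered edges
and $\pi_d$ for their fraction. Limits of random quantities are in probability,
and $c,C$ denote positive constants that may change from line to line.

We start with the configuration model of finite variance. Node $v$ has $k_v$
stubs, and the $M=\sum_vk_v$ stubs are paired uniformly at random. We assume
that the degree distribution converges to $p_k$, with mean $\avg k$ and
generating function $G_0$, and that for some $0<\eta<1$
\begin{equation}
 \sum_vk_v^{2+\eta}\le CN,\qquad
 \nu=\frac1M\sum_vk_v(k_v-1)\ge1+c .\label{eq:hyp}
\end{equation}
This allows power laws with exponent $\gamma>3$. In limiting formulas $\nu$
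stands for its limit, and $\log$ without a subscript has base $\nu$. Under
(\ref{eq:hyp}) the graph is simple with probability bounded away from zero
\cite{Janson}. Our limits therefore hold for uniform simple graphs as well, and,
by conditioning on the degrees, for Erd\H os--R\'enyi graphs.

To any fixed depth, the branch behind a stub converges to a branching process
with offspring generating function $G_0'(z)/\avg k$ and extinction probability
$q=H_1(1)$. The largest component contains a fraction $\zeta=1-G_0(q)$ of the
nodes in the limit, and all others have size $o(N)$ \cite{BR}. Let $\nu^RW^R$
be the number of stubs that descend from one stub after $R$ steps. By the
Kesten--Stigum theorem \cite{KS}, $W^R$ converges almost surely to a limit $W$
of mean one, which is positive exactly when the branch is infinite. For a node
whose degree $k$ has law $p_k$ we put $V=W_1+\dots+W_k$ with independent terms,
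and define $V^R$ likewise. The size-biased variable $\hat V$ has the law
$P(\hat V\in dx)=xP(V\in dx)/\avg k$. Such weights are known to govern the
distance between two nodes \cite{HHM} and the flow through an edge of the
randomly weighted complete graph \cite{AB}.

We need two estimates. The first is the standard count of paths. Condition on
the presence of a subgraph $F$ of size $O(\ln N)$ with node set $U$. An
\emph{arc} is a path that uses no edge of $F$ and has no inner node in $U$. Any
$\ell=O(\ln N)$ specified disjoint pairs of unused stubs are joined with
probability $(1+o(1))M^{-\ell}$, and node $v$ can be crossed in $k_v(k_v-1)$
ways. Hence the mean number of arcs of length $\ell$ between two given unused
stubs is
\begin{equation}
 (1+o(1))\,\nu^{\ell-1}/M .\label{eq:arc}
\end{equation}
In this count the inner nodes behave as independent samples from the law
$k_v(k_v-1)/\nu M$. Indeed, (\ref{eq:hyp}) gives $\max k_v^2\le N^{1-c}$, so such
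samples coincide or fall in $U$ with probability $o(1)$. It also gives
$\E k_v^\eta\le C$ under this law. For a bounded number of disjoint arcs the
factors (\ref{eq:arc}) multiply. In particular, for uniformly random nodes $s,t$
at distance $d(s,t)$, and for $r=O(\ln N)$,
\begin{equation}
 \E\,\#\{\text{paths of length}\le r\text{ from }s\}\le C\nu^r,\qquad
 P(d(s,t)\le r)\le C\nu^r/N .\label{eq:ball}
\end{equation}

The second estimate says that long shortest paths are rare. For any nodes $s,t$
and any $m\ge1$,
\begin{equation}
 P\left(\log N+m<d(s,t)<\infty\right)\le Ce^{-m^c}.\label{eq:tail}
\end{equation}
Since finite distances are below $N$, it suffices to prove this for large
$m\le N^{1/10}$. Reveal the neighborhood of $s$ one generation at a time, and
let $z$ be the number of unpaired stubs in the current generation. Stop when
$z=0$, when $z\ge\sqrt{mN}$, or after $\frac12\log N+m/3$ generations. Then do
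the same from $t$, stopping also if the two explorations meet. At most $N^{2/3}$
nodes are visited, and by H\"older's inequality they contribute at most
$N^{1-c}$ to $\sum k_v^2$. Whatever the past, a pairing thus hits a visited node
with probability at most $N^{-c}$, and the number $\xi$ of new stubs that it
produces satisfies $\E\min(\xi,z^{1/4})\ge\nu-Cz^{-\eta/4}-N^{-c}$.

Fix a small $\sigma>0$. Give a pairing the score
$\min(\xi,z^{1/4})-\nu+z^{-\sigma}$ if it hits a new node, and $-1-2\nu$
otherwise. For large $z$ the scores have size $O(z^{1/4})$ and conditional mean
at least $z^{-\sigma}/2$. A generation takes between $z/2$ and $z$ pairings.
Their total score is at most $z'-(\nu-z^{-\sigma})z$, where $z'$ is the size of
the next generation. By Azuma's inequality, $z'\ge(\nu-z^{-\sigma})z$ except
with probability $e^{-z^c}$, provided that $z$ is at least a constant $z_0$. The
corrections $z^{-\sigma}$ and the failure probabilities are both summable along
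a geometrically growing sequence. So an exploration of size $z\ge z_0$ has size
at least $cz\nu^j$ after $j$ more generations, for all $j$ until it is stopped,
except with probability $Ce^{-z^c}$. We take $z_0$ so large that this is below
$1/2$.

Because $P(\xi\ge2)\ge c$, any nonempty generation has probability at least $c$
of reaching size $z_0$ in bounded time and then size $m$ within $C\ln m$
generations. Repeating this attempt, we see that within $m/4$ generations the
exploration dies or reaches size $m$, except with probability $e^{-cm/\ln m}$.
From size $m$ it reaches $\sqrt{mN}$ in at most $\frac12\log N$ generations,
except with probability $Ce^{-m^c}$. Two sets of $\sqrt{mN}$ unpaired stubs are
joined by an edge except with probability $e^{-cm}$. Outside these exceptions,
either $s$ and $t$ are disconnected or $d(s,t)\le\log N+2m/3+1$. This proves
(\ref{eq:tail}).

We can now describe the crossover. Let $\eps$ tend to a positive finite limit,
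again denoted by $\eps$, and put
\[
 A=1+\lfloor\log(1/\rho_S)\rfloor,\quad B=1+\lfloor\log(1/\rho_T)\rfloor,\quad
 \theta_S=\rho_S\nu^{A-1},\quad\theta_T=\rho_T\nu^{B-1}.
\]
The sources and targets closest to a typical node are at distances of about $A$
and $B$, and $A+B=\log N+O(1)$. Thus only a few pairs have a chance to be routed
through the node. The numbers $\theta_S,\theta_T\in(1/\nu,1]$ arise because
distances are integers. Passing to a subsequence, we assume that they converge.

Consider the following \emph{limit model} of a random node $o$. Its degree $k$
has law $p_k$, and its branches carry independent weights $W_1,\dots,W_k$. Given
these, branch $i$ contains, for all integers $a$ and $b$, independent Poisson
numbers of sources at distance $A+a$ and of targets at distance $B+b$, with
means $\theta_S\nu^aW_i$ and $\theta_T\nu^bW_i$. In P2P sampling there is just
one family of terminals. Each terminal carries an independent copy of $\hat V$.
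A probed pair $s,t$ in different branches is joined by the route through $o$ and
by other paths, which we call \emph{rivals}. The numbers of rivals of length
$A+B+j$ are independent Poisson variables with means
\begin{equation}
 \kappa\,\nu^j\,\hat V_s\hat V_t,\qquad
 \kappa=\frac{\nu\theta_S\theta_T}{\eps\avg k}.\label{eq:rival}
\end{equation}
Represent $s$ and $t$ by the points $x=\theta_S\nu^a\hat V_s$ and
$y=\theta_T\nu^b\hat V_t$. The mean number of rivals that tie with the route
through $o$ is $\mu=\nu xy/(\eps\avg k)$, and the mean number of shorter ones is
$\mu/(\nu-1)$. Random routing therefore selects the route through $o$ with
probability
\begin{equation}
 \varphi(\mu)=e^{-\mu/(\nu-1)}\,\frac{1-e^{-\mu}}{\mu}.\label{eq:phi}
\end{equation}
Call such a pair \emph{routed}, and let $k'$ be the number of branches that
contain an end of a routed pair. We will show that \emph{under random routing
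the fraction of nodes with original degree $k$ and discovered degree $k'$
converges to the probability of $(k,k')$ in the limit model.}

The discovery probability of edges follows from this. The points $x$ of branch
$i$ form a Poisson process of intensity $W_i\Lambda_S$, where
\begin{equation}
 \Lambda_S(dx)=\sum_{a\in\mathbb Z}\theta_S\nu^a\,
 P\bigl(\theta_S\nu^a\hat V\in dx\bigr)
 =\frac{x}{\avg k}\sum_{a\in\mathbb Z}P\bigl(\theta_S\nu^aV\in dx\bigr),
 \label{eq:Lambda}
\end{equation}
and $\Lambda_T$ is defined likewise. Both measures obey
$\Lambda(\nu I)=\nu\Lambda(I)$ for every interval $I$, and summing a geometric
series gives $cx\le\Lambda((0,x])\le Cx$. The degrees are uniformly integrable,
so $\pi_d\to\E k'/\avg k$. This is the probability that branch $1$ counts
towards $k'$ when $k$ has the law $kp_k/\avg k$. In that case $W_2+\dots+W_k$ is
distributed as $\nu W'$, with $W'$ an independent copy of $W$. Multiplying the
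points of these branches by $\nu$ turns their intensity into $W'\Lambda$. We
obtain
\begin{equation}
 \pi_d\to
 \begin{cases}
  1-\E\,\Psi(W,W')&\text{P2P},\\
  1-\E\left[\Psi(W,W')\,\Psi(W',W)\right]&\text{DI},
 \end{cases}
 \qquad
 \Psi(w,w')=\E\prod_{x,y}
 \left[1-\varphi\!\left(\frac{xy}{\eps\avg k}\right)\right],
 \label{eq:main}
\end{equation}
where $x$ and $y$ run over independent Poisson processes of intensities
$w\Lambda_S$ and $w'\Lambda_T$. On a $k$-regular graph $W=1$ and $\hat V=k$, so
only the Poisson variables remain. The limit (\ref{eq:main}) is positive, and it
is strictly below $P_0=P(WW'>0)$. Indeed, given $W$ and $W'$, the mean number of
routed pairs with both points above $X$ is less than one for large $X$, and with
positive probability no point lies below $X$.

To prove convergence to the limit model, fix an integer $K$ and a uniformly
random node $o$. Call a source \emph{near} if it is within distance $A+K$ of
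$o$, and a target near if it is within $B+K$. Put $L=A+B+2K$. The \emph{record}
of $o$ lists its degree and the type, branch and level ($a$ or $b$) of each near
terminal. For each probed pair of near terminals in different branches it also
lists the levels $j\le2K$ of all rivals. The record is declared degenerate if
$o$ is a terminal or if some near terminal has two shortest paths to $o$. In the
limit model the record is finite and takes countably many values, whose
probabilities add up to one. It is therefore enough to show that each value has,
asymptotically, \emph{at least} its limiting probability. As we will see, such
a lower bound requires only first moments.

Fix a value of the record and a large $R$. A \emph{frame} $F$ is a subgraph that
realizes this value as follows. It contains the complete neighborhoods of depth
$R$ of $o$ and of the listed terminals, which are disjoint trees. The boundary
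stubs of these trees are joined by disjoint paths of the prescribed lengths: one
from the proper branch of $o$ to each listed terminal, and one for each listed
rival. Fix the shapes of the trees and sum over the choices of nodes. By
(\ref{eq:arc}), the mean number of frames that are present, with terminals of
the listed types, tends to the branching process probability of the shapes times
\begin{equation}
 \frac{\chi_R}{g}\prod_{\text{sources}}\theta_S\nu^aW_i^R\frac{V_s^R}{\avg k}
 \prod_{\text{targets}}\theta_T\nu^bW_i^R\frac{V_t^R}{\avg k}
 \prod_{\text{rivals}}\kappa\nu^jV_s^RV_t^R .\label{eq:weight}
\end{equation}
Here $i$ is the branch of the terminal in question, and in P2P sampling each
terminal appears once. The number $g$ counts the permutations of terminals and
rivals that preserve the record. The factor $\chi_R\le1$ accounts for the end
stubs being distinct. It tends to one as $R\to\infty$ whenever the products have
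a nonzero limit.

Call the unused stubs of $U$ \emph{free}. Let $d_F$ denote distance within $F$,
and for $v=o$ or a listed terminal put
\[
 w(v)=\sum_{h\text{ free}}\nu^{-d_F(v,h)} .
\]
The tree around $v$ contributes at most $V_v^R$ to this sum, and the other trees
contribute $o(1)$. Each connecting path has at most two inner nodes at any given
distance from $v$, and none within distance $R$. We now use
$(\sum x_i)^\eta\le\sum x_i^\eta$ and $\E k_v^\eta\le C$. They show that the
contribution of the inner nodes has $\eta$th moment $O(\nu^{-\eta R})$, and that
the number $f$ of free stubs has $\eta$th moment $O(\ln N)$. By Markov's
inequality, discarding a fraction $O(\nu^{-\eta R/2})+o(1)$ of
(\ref{eq:weight}) leaves only frames with
\begin{equation}
 w(v)\le V_v^R+2\nu^{-R/2}\ \text{ for all such }v,\qquad
 f\le(\ln N)^{2/\eta}.\label{eq:tame}
\end{equation}

Condition on such a frame. We forbid two kinds of arcs, each potential arc
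giving one event. The first kind leads from a free stub $h$ to a source outside
$U$ and has length at most $A+K-d_F(o,h)$, or does the same for a target with
$B$ in place of $A$. The second kind joins free stubs $h,h'$ and has length at
most $L-d_F(s,h)-d_F(t,h')$ for a listed pair $s,t$. By (\ref{eq:arc}) the
probabilities of all these events add up to at most $(1+o(1))\Sigma$, where
\begin{equation}
 \Sigma=w(o)(\theta_S+\theta_T)\sum_{a\le K}\nu^a
 +\sum_{s,t}\kappa\,w(s)w(t)\sum_{j\le2K}\nu^j .\label{eq:Sigma}
\end{equation}
In P2P sampling $\theta_S+\theta_T$ is replaced by $\theta_S$.

Call two events neighbors if their arcs share a stub or a node outside $U$. The
events that involve a given node outside $U$ have total probability $O(N^{-c})$.
Every free stub is at distance at least $R$ from $o$ and from the listed
terminals. Hence an event and its neighbors have total probability at most
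$\delta=C(1+\max_vw(v))\nu^{-R}+o(1)$. We apply the lopsided local lemma
\cite{ES}, which Lu and Sz\'ekely \cite{LS} used in this way for random
pairings. Suppose that no event $E$ becomes more likely when any set of its
non-neighbors is conditioned not to occur, and that
$P(E)\le x_E\prod(1-x_{E'})$ with $0\le x_E<1$ and the product over the
neighbors of $E$. The lemma states that no event occurs with probability at
least $\prod_E(1-x_E)$.

To check the first condition, force $E$ to occur. Insert its edges one at a
time, each time joining the two displaced stubs to each other, and give its end
node the required type if there is one. This produces the conditional law given
$E$ and destroys no non-neighbor. So $E$ can only make a union of non-neighbors
more likely, as required. The second condition holds with $x_E=(1+4\delta)P(E)$
when $\delta\le1/8$. Therefore
\begin{equation}
 P(\text{no forbidden arc}\mid F)\ge e^{-(1+O(\delta))\Sigma}.\label{eq:LLL}
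\end{equation}

Three further events have conditional probability $o(1)$ at fixed $R$. We state
them for sources; targets are treated in the same way.
(i) A path with at least two arcs joins two nodes of $U$ within length $L$, or
joins $o$ to a source outside $U$ within length $A+K$. Counting its first and
last arcs gives the bound $O(f^4L^2/N)$, because $\nu^L=O(N)$ and
$\rho_S\nu^A=O(1)$.
(ii) A path with one arc joins $o$ to a listed source $s$ within length $A+K$.
This has probability $O(w(o)w(s)\nu^A/M)=O(1/n_S)$.
(iii) An unlisted node of $U$ is a source and is reached from $o$ within length
$A+K$ using at most one arc. Without an arc only $O(A)$ nodes can be reached, so
the probability is $O(\rho_SA)+O(f^2\ln N/N)$. This vanishes because
$A=O(\ln(1/\rho_S))$.

Suppose that none of these events and no forbidden arc occurs. Then the near
terminals are the listed ones, and all paths relevant to the record lie in $F$.
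The connecting paths of $F$ have lengths $A$, $B$ or $A+B$ up to bounded terms.
Any unintended route in $F$ is thus too long by $\min(A,B)-O(1)\to\infty$, and
the record has the chosen value. Moreover, $F$ can then be read off from the
network and its terminals, so different frames give disjoint events. We may
therefore multiply (\ref{eq:weight}) by (\ref{eq:LLL}) and sum over the shapes.
Let $N\to\infty$ and then $R\to\infty$, using (\ref{eq:tame}) and Fatou's lemma.
The lower bound becomes the expectation of $e^{-\Sigma}$ times
(\ref{eq:weight}), with $\chi_R$, $W^R$, $V^R$ and $w$ replaced by $1$, $W$, $V$
and $V$. Each factor $V/\avg k$ turns $V$ into $\hat V$, and what remains is
exactly the product of Poisson probabilities of the limit model. Thus the law of
the record converges.

For two independent random nodes we use two disjoint frames, with (ii) and (iii)
applied to both nodes and both frames. The lower bound factorizes. The two
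records are therefore asymptotically independent and have no terminal in common.
By Chebyshev's inequality, our claim holds for the degree discovered by near
pairs alone.

It remains to remove the cutoff $K$. By (\ref{eq:ball}), the probability that
there is a source within $A-K/2$ of $o$, or a target within $B-K/2$, is
$O(\nu^{-K/2})$. Suppose there is none, and that $o$ lies on a selected path
whose ends are not both near. This path has length $d>A+B+K/2$, and $o$ occupies
one of at most $d-A-B+K$ positions on it. Since $o$ is uniform and each pair
selects one path, this happens with probability at most
\[
 C\eps\;\E\left[(d-A-B+K)\,\mathbf 1\{A+B+K/2<d<\infty\}\right],
\]
where $d$ is now the distance between two random nodes. By (\ref{eq:tail}) this
tends to zero as $K\to\infty$, uniformly in $N$. In the limit model the
truncated degree increases to $k'$. This completes the proof of the convergence,
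and of (\ref{eq:main}).

Above the crossover, \emph{if $\eps\to\infty$, then for every routing rule}
\begin{equation}
 \pi_d\to P_0=(1-q)^2 .\label{eq:sat}
\end{equation}
More precisely, the discovered degree of a node of degree $k$ is asymptotically
binomial with parameters $k$ and $1-q$, with the value $1$ replaced by $0$. For
the upper bound, note that a finite branch holds no terminal with probability
tending to one, and that a path through $o$ needs two branches. For the lower
bound, thin the terminals at random, reducing both densities by the same factor
until $\eps$ equals a constant $\eps'$. The numbers of terminals still diverge.
If a pair has no tied or shorter rival, every rule routes it through $o$. In the
limit model this has probability $e^{-\nu\mu/(\nu-1)}$, which tends to one for
each near pair as $\eps'\to\infty$. As $K\to\infty$, every branch with $W_i>0$
comes to contain near terminals of each type. Both statements are uniform in
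$\theta_S,\theta_T$, so the two bounds agree. Averaging over $k$ gives
(\ref{eq:sat}).

The efficiency of a small measurement is decided below the crossover. Let $Q$ be
the number of probes to leading order, that is $Q=n_Sn_T$ in DI and $Q=n_S^2/2$
in P2P sampling. We show that \emph{if $\eps\to0$, then for every routing rule}
\begin{equation}
 n_d=(1+o(1))\,\frac{\zeta^2}{\ln\nu}\;Q\,\ln\frac{N}{n_Sn_T}.\label{eq:sub}
\end{equation}
Put $\Delta=\log(1/\eps)$, $r_S=\lceil\log n_T\rceil$ and
$r_T=\lceil\log n_S\rceil$, so that $\log N-r_S-r_T=\Delta+O(1)$. An edge among
the first $r_S$ of a selected path is the last edge of a path of length at most
$r_S$ from a source. By (\ref{eq:ball}) the mean number of such edges is
$O(n_S\nu^{r_S})=O(Q)$. The same holds for the last $r_T$ edges. There are
$(\zeta^2+o(1))Q$ connected probed pairs, and by (\ref{eq:tail}) the excesses of
their distances over $\log N$ add up to $O(Q)$ on average. Hence
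$n_d\le(\zeta^2+o(1))Q\Delta$.

For the reverse inequality put $J=\Delta^{1/4}$. Call a probed pair
\emph{regular} if its distance is within $J$ of $\log N$. Call an edge of its
path \emph{central} if it is farther than $r_S+J^2$ from the source and farther
than $r_T+J^2$ from the target. By (\ref{eq:ball}) and (\ref{eq:tail}) there are
$(\zeta^2+o(1))Q$ regular pairs, each with $(1+o(1))\Delta$ central edges. We
must show that few of these edges are central for a second regular pair.

Let $F=(v_0,\dots,v_\ell)$ be the first path, let $e=v_av_{a+1}$ be the shared
edge, and let $v_i,v_j$ with $i<j$ be the outermost nodes of the second path
that lie on $F$. Both paths are shortest. So the second has $j-i$ edges between
these nodes, and $i\le a<j$. Its remaining two pieces are disjoint arcs,
possibly of length zero. We bound the mean number of such arcs given only that
$F$ is present and joins a source to a target. If the pairs share the end $v_0$,
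a new target is reached from $v_j$ within $\log N+J-j$ steps. The mean number of
ways to do so is at most
\[
 X_1=C\sum_{j>a}k_{v_j}\,n_T\,\nu^{J-j}
 \le C\nu^{J-J^2}\sum_{j>a}k_{v_j}\nu^{a-j}.
\]
A shared end $v_\ell$ gives a similar term $X_2$. If both ends are new, the
lengths of the two arcs are fixed by $i$, $j$, the length and direction of the
second path, and the position of $e$ on it. There are $O(\Delta)$ central
positions, and $\rho_S\rho_TN=\nu^{-\Delta}$. This case therefore contributes at
most
\[
 X_3=C\Delta\,\nu^{J-\Delta}\sum_{i\le a<j}k_{v_i}k_{v_j}\nu^{i-j}.
\]
The conditional probability that such arcs exist is at most
$\min(1,X_1+X_2+X_3)\le X_1^\eta+X_2^\eta+X_3^\eta$. Averaged over the nodes of
$F$, this is $O(\nu^{-\eta(J^2-J)})=o(\nu^{-J})$. The mean number of candidates
$(F,e)$ is $O(Q\nu^J\Delta)$ by (\ref{eq:arc}). So only $o(Q\Delta)$ central
edges, counted with multiplicity, are shared, and (\ref{eq:sub}) follows.

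Equations (\ref{eq:main}), (\ref{eq:sat}) and (\ref{eq:sub}) show that the value
$P_0$ of Ref.~\cite{FV} is reached if and only if $n_Sn_T/N\to\infty$. The law
(\ref{eq:sub}) is the many-source counterpart of the size $n_T\log(N/n_T)$ of a
multicast tree in a regular tree \cite{Phillips,Adjih}. When few edges are
found, mean-field theory counts every edge of every probe, which amounts to
writing $\ln N$ for $\ln(N/n_Sn_T)$. That count reaches order $N$ at
$\eps\sim1/\ln N$, where the true $\pi_d$ is only of order $\ln\ln N/\ln N$.

Next we consider scale-free networks of infinite variance, for which
(\ref{eq:hyp}) fails. We keep the configuration model with a convergent degree
distribution, and let the smallest degree be a fixed $k_{\min}\ge3$ with
$p_{k_{\min}}>0$. Let the fraction of nodes of degree at least $k$ be at most
$Ck^{1-\gamma}$ for all $k$, and at least $ck^{1-\gamma}$ for $k\le N^\alpha$,
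where $2<\gamma<3$ and $\alpha>1/2$. Under these conditions the diameter is at
most $C\ln\ln N$ with probability tending to one \cite{CGH}. Put
$u_S=\ln(1/\rho_S)$ and $u_T=\ln(1/\rho_T)$. We show that \emph{for every
routing rule}
\begin{equation}
 \pi_d\to
 \begin{cases}
  1&\text{if }u_Su_T/\ln N\to0,\\
  0&\text{if }u_Su_T/\ln N\to\infty\text{ and }u_S,u_T\ge(\ln\ln N)^3 .
 \end{cases}\label{eq:sf}
\end{equation}
Our tools are truncated path counting and climbing through hubs, both familiar
from the study of distances in these networks \cite{Reittu,HHZ,DMM}. We write
$\beta=1/(\gamma-2)$, and $O_P(1)$ for a term that is bounded in probability.

Consider paths $v_0,\dots,v_j$ from a given node, with $j=O(\ln N)$ and with
degrees $k_{v_i}\le g_i$ for $0<i<j$. Counting as in (\ref{eq:arc}), their mean
number is at most
\begin{equation}
 2k_{v_0}\prod_{0<i<j}\min\bigl(g_i,\,Cg_i^{3-\gamma}\bigr),\label{eq:trunc}
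\end{equation}
and the requirement $k_{v_j}>g_j$ brings a further factor $Cg_j^{2-\gamma}$.
Choose $\ln g_i=\lambda(\beta^i-1)$. The mean number of paths that first exceed
these bounds at step $j$ is then at most $2k_{v_0}C^je^{-\lambda(3-\gamma)j}$.
Summing over $j$, we find that every path from $v_0$ obeys
\begin{equation}
 \ln k_{v_j}\le\lambda\beta^j\quad\text{for all }j\ge1,\label{eq:env}
\end{equation}
except with a probability that vanishes as $\lambda\to\infty$ at fixed
$k_{v_0}$, uniformly in $N$.

For the first case of (\ref{eq:sf}), remove a uniformly random edge $vv'$, and
let $d'$ denote distance in the remaining configuration model. The degrees of
$v$ and $v'$ are $O_P(1)$. The mean number of paths of length at most $2r$ from
$v$ to $v'$ that obey (\ref{eq:env}) from both ends is at most
$Crk_vk_{v'}e^{C\lambda\beta^r}/N$. Hence
\begin{equation}
 d'(v,v')\ge2\log_\beta\ln N-O_P(1).\label{eq:cycle}
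\end{equation}
To find a source, follow a path from $v$ until it meets a node whose degree
exceeds a large constant. This takes $O_P(1)$ steps. The stubs of a node of
degree $k=N^{o(1)}$ lead to a node of degree at least $(k/\ln^2k)^\beta$, except
with probability $e^{-c\ln^2k}$. These failure probabilities have a small sum,
and $j$ such steps give $\ln k\ge c\beta^j$. Since $u_S=o(\ln N)$, we may
continue until $k\ge\rho_S^{-2}$. Each stub of the last node leads to a source
with probability at least $c\rho_S$, so one of them does with probability
tending to one. We obtain a source $s$ with
$a=d'(v,s)\le\log_\beta u_S+O_P(1)$, and likewise a target $t$ with
$b=d'(v',t)\le\log_\beta u_T+O_P(1)$. By the triangle inequality and
(\ref{eq:cycle}),
\[
 d'(s,t)-(a+b+1)\ge d'(v,v')-2(a+b)-1
 \ge2\log_\beta\frac{\ln N}{u_Su_T}-O_P(1)\to\infty .
\]
Every shortest path from $s$ to $t$ therefore uses the edge $vv'$.

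For the second case, let $y_*=2\beta\ln\ln N/(\beta-1)$, and call $v$ a
\emph{hub} if $\ln k_v\ge2y_*$. A hub of degree $k<N^\alpha$ has a neighbor of
degree at least $\min\{(k/\ln^2N)^\beta,N^\alpha\}$, except with probability
$e^{-c\ln^2N}$. Two nodes of degree at least $N^\alpha$ are adjacent, except
with probability $e^{-cN^{2\alpha-1}}$. With probability tending to one there is
no exception in the whole network. Each step to such a neighbor multiplies
$\ln k-y_*$ by at least $\beta$ until the degree reaches $N^\alpha$. Thus all
hubs $v,v'$ satisfy
\[
 d(v,v')\le\log_\beta\frac{\ln N}{\ln k_v}
 +\log_\beta\frac{\ln N}{\ln k_{v'}}+C .
\]
Suppose that a shortest path from a source to a target crosses a random node
$o$. If it contains hubs $v$ and $v'$ at distances $j$ and $j'$ from $o$ on
opposite sides, then $d(v,v')=j+j'$. With $\omega=u_Su_T/\ln N\to\infty$ this
gives
\[
 (\beta^j\ln k_v)(\beta^{j'}\ln k_{v'})\le C\ln^2N
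 =C\,\frac{u_S^2}{\omega}\,\frac{u_T^2}{\omega}.
\]
So on one of the two sides, say that of the source, all hubs obey
$\beta^j\ln k_v\le Cu_S^2/\omega$. Together with (\ref{eq:env}), the nodes on
this side satisfy
\[
 \ln k_{v_j}\le2y_*+\min\bigl(\lambda\beta^j,\;Cu_S^2\beta^{-j}/\omega\bigr).
\]
Over the at most $C\ln\ln N$ steps of the path these bounds add up to at most
$C(\ln\ln N)^2+Cu_S\sqrt{\lambda/\omega}=o(u_S)$. By (\ref{eq:trunc}), the mean
number of such paths from $o$ that end at a source is at most
$k_o\rho_Se^{o(u_S)}\to0$. Letting $\lambda\to\infty$, we see that a vanishing
fraction of the nodes is discovered. The degrees are uniformly integrable, so
the same is true of the edges. This proves (\ref{eq:sf}).

In P2P sampling the threshold (\ref{eq:sf}) lies at
$\ln(N/n_S)\sim\sqrt{\ln N}$, up to a constant factor. Even $N^{0.99}$ peers
discover a vanishing fraction of the edges. In contrast, every node of degree
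$k$ has an edge of betweenness at least $(N-1)/k$, so mean-field theory predicts
a positive fraction already for $\sqrt N$ peers.

Finally we return to the degree distribution under (\ref{eq:hyp}). For
$\eps\to\infty$, the binomial law that gave (\ref{eq:sat}) confirms the duality
of Ref.~\cite{FV}: for $k'\ge2$ the discovered degrees are those of a network
whose edges were removed with probability $q$. Within the crossover there may be
no removal probability at all that reproduces them. To see this, take P2P
sampling with random routing on a $4$-regular graph, and let $P(k')$ be the
limiting law at a small fixed $\eps$. Here $\Lambda$ has mass $x/4$ at each
point $x=4\theta_S3^a$, and $\mu=3xy/4\eps$.

There is a point $x\le\eps$ with probability $O(\eps)$, so consider the points
above $\eps$. Since $\varphi(\mu)\le e^{-\mu/2}$, a point $x$ forms routed pairs
with at most $C(\eps/x)e^{-cx}$ of them on average. For $x<1$ this mean is also
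at least $c\eps/x$, as the points $y\in(\eps/x,3\eps/x]$ show. Summing over $x$,
the mean number of routed pairs is of order $\eps\ln(1/\eps)$. Two routed pairs
with a common point have mean number at most
$C\int_{x>\eps}(\eps/x)^2\Lambda(dx)=O(\eps)$, and two disjoint ones have mean
number $o(\eps)$. Hence $P(2)\ge c\eps\ln(1/\eps)$ and $P(3)\le C\eps$. Also
$P(4)\ge c\eps$, because a point in $(\eps,3\eps]$ forms routed pairs with
points in $(1,3]$ of all three other branches with probability at least $c$.
Therefore
\begin{equation}
 P(2)\,P(4)\ge c\,\ln(1/\eps)\,P(3)^2 .
\end{equation}
Random edge removal gives $P(2)P(4)=\frac38P(3)^2$ for every removal
probability, with or without normalization to $k'\ge2$. The duality thus fails
for all small $\eps$.

In conclusion, we solved shortest path discovery at vanishing densities in the
configuration model. For degrees with a finite moment of order above two, we
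obtained the number of discovered edges below the threshold $n_Sn_T\sim N$, the
exact discovery probability and degree distribution at the threshold, and the
validity of the tree-based theory above it. For $2<\gamma<3$ we located a
different threshold, at which the number of terminals is almost linear in $N$.
A bounded number of sources, the borderline exponent $\gamma=3$, and the shape
of the crossover in (\ref{eq:sf}) are not covered by our results.

\end{document}
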